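\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\NS{\operatorname{NS}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\mo{\mathcal{O}}
\newcommand\me{\mathcal{E}}
\newcommand\mk{\mathcal{K}}
\newcommand\ml{\mathcal{L}}
\newcommand\mc{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Tensor constructions of general bundles]{Nonspeciality of Tensor Constructions of General Bundles on a Curve}
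\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A theorem of Hirschowitz computes the cohomology of the tensor product of two general vector bundles on a curve. In this paper we extend it to products with any number of factors, and to other tensor operations. The curve is fixed throughout, and is not assumed to be general.

We begin by recalling the theorem and the question that it raises. Let $C$ be a smooth connected projective curve over $\CC$ of genus $g\geq 1$, with Jacobian $J=\Pic^0(C)$.

\subsection{Nonspecial bundles}\label{setting}
A vector bundle $F$ on a curve is \emph{nonspecial} if $H^0(F)=0$ or $H^1(F)=0$. Its cohomology is then given by Riemann--Roch:
$$h^0(F)=\max(0,\chi(F)),\qquad h^1(F)=\max(0,-\chi(F)).$$
The following theorem is due to Hirschowitz \cite{Hi}. A proof is published in the paper of Russo and Teixidor i Bigas \cite{RT}, where it is used to prove Lange's conjecture.

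\begin{theorem}\label{old}
The tensor product of two general vector bundles on $C$, of any given ranks and degrees, is nonspecial.
\end{theorem}

It is natural to ask whether the same is true of $E_1\otimes E_2\otimes E_3$, or of the symmetric powers and other Schur functors of one general bundle. These are instances of a single question. Let $G$ be a connected reductive group and $V$ an irreducible representation of $G$. Let $\me$ be a general principal $G$-bundle of given topological type, and $M$ a general line bundle of given degree. Is $\me(V)\otimes M$ nonspecial?

Stability does not suffice for such a conclusion. If $g\geq 2$, Raynaud \cite{Ra} constructed semistable bundles $F$ with $\chi(F)\leq 0$ and $H^0(F\otimes M)\neq 0$ for every $M\in J$.

\subsection{The main results}\label{results}
For tensor products we answer the question completely.

\begin{theorem}\label{tensor}
Let $C$ be any curve of genus $g\geq 1$, and let $s\geq 1$. If $E_1,\dots,E_s$ are general vector bundles on $C$ of any given ranks and degrees, then $E_1\otimes\dots\otimes E_s$ is nonspecial.
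\end{theorem}

To state the result for other representations we need two integers. Let $d\in\pi_1(G)$ be the topological type of $\me$, and let $G_{\rm ad}$ be the adjoint group. Define
\begin{itemize}
\item $n=$ the order of the image of $d$ in $\pi_1(G_{\rm ad})$,
\item $n'=$ the denominator of the slope of $\me(V)$, written in lowest terms.
\end{itemize}
We will see that $n'$ divides $n$. If $G=\GL_r$ and $V$ is the Schur functor $S_\lambda$, then $d$ is the degree, $n=r/\gcd(r,d)$ and $n'=n/\gcd(n,|\lambda|)$.

\begin{theorem}\label{reps}
Let $G$, $V$ and $d$ be as above. Assume one of the following:
\begin{enumerate}
\item[(a)] $n'$ is $1$ or a prime power.
\item[(b)] $n'$ and $n/n'$ are coprime.
\item[(c)] $J$ has Picard number one.
\end{enumerate}
Then $\me(V)\otimes M$ is nonspecial, for a general $G$-bundle $\me$ of type $d$ and a general line bundle $M$ of any given degree.
\end{theorem}

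Conditions (a) and (b) put no restriction on the curve, and condition (c) puts none on $G$, $V$ or $d$. In particular the question has a positive answer on every curve, for all $V$ and $d$, when the derived group of $G$ is almost simple and not of type $A$. The same holds for $\GL_r$ when $r$ is squarefree or a prime power (Corollary \ref{schur}).

We do not settle the question in full. It is left undecided when (a), (b) and (c) all fail. Section \ref{remarks} contains a weaker statement that holds with no hypothesis.

\subsection{An overview of the methods}
By semicontinuity it is enough to find one good bundle. We use bundles that split into line bundles on a cyclic \'etale cover $X\to C$. These line bundles are not general in $\Pic(X)$. They move in translates $Y$ of an abelian subvariety $A$, whose dimension may be a small fraction of the genus of $X$. So we must show that certain small translates do not consist of special line bundles.

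Suppose that every member of $Y$ is special. The spaces $H^0$ and $H^1$ then give two sheaves of positive rank on $Y$. Their first Chern classes produce an integral class $\alpha$ that lies strictly between $0$ and the theta class $\theta$. The ratio of $\alpha$ to $\theta$ is a rational endomorphism of $A$ with eigenvalues in the interval $(0,1)$.

This endomorphism commutes with the Galois group, so it acts on $H^1(C,\QQ)$. We use a different intermediate cover for each prime $p$ to show that its determinant on this space is $p$-integral. We thus obtain an integer strictly between $0$ and $1$, which is absurd. Case (a) of Theorem \ref{reps} uses a tangent space computation instead.

\subsection{Conventions}\label{conventions}
All curves are smooth, connected and projective over $\CC$.
\begin{enumerate}
\item The stack of $G$-bundles on $C$ is smooth, and its connected components are indexed by $\pi_1(G)$ (see \cite{Ram}, \cite{Ho}). Each component is therefore irreducible. ``General'' means lying in a nonempty open substack of a component. If $g\geq 2$, a general vector bundle is stable.
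\item Nonspeciality is an open condition. To prove it for the general member of an irreducible family, it suffices to prove it for one member.
\item The group law of $\Pic(X)$ is written additively. An automorphism of $X$ acts on divisors by taking images. A group $\Gamma$ of automorphisms thus makes $\Pic(X)$ a $\ZZ[\Gamma]$-module.
\item We identify $H_1(\Pic^0(X),\ZZ)$ with $H^1(X,\ZZ)$. The theta class $\theta$ corresponds to a unimodular alternating form $\langle\ ,\ \rangle$ on this lattice, which is the cup product up to sign. Pullback by a map of curves multiplies this form by the degree of the map.
\end{enumerate}

\section{Formulation of the main technical result}
\subsection{Cosets in the Picard group}
\begin{definition}
Let $X$ be a curve and $A\subseteq\Pic^0(X)$ an abelian subvariety. A \emph{coset} of $A$ is a translate $Y=L+A$, where $L\in\Pic(X)$ has any degree. It is \emph{nonspecial} if its general member is nonspecial, and \emph{special} otherwise.
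\end{definition}

We will use three criteria for a coset to be nonspecial. The first is the heart of the paper.

\begin{proposition}\label{key}
Let $\Gamma$ be a finite group of automorphisms of a curve $X$ such that $X/\Gamma$ has positive genus. Let $Y$ be a $\Gamma$-stable coset of $A$. Suppose that for each prime $p$ there is a subgroup $H\subseteq\Gamma$, of order prime to $p$, such that $A$ contains the pullback of $\Pic^0(X/H)$. Then $Y$ is nonspecial.
\end{proposition}

\begin{proposition}\label{picone}
Suppose that $J$ has Picard number one, and let $\pi:X\to C$ be a cyclic \'etale cover. Then every coset of $\pi^*J$ is nonspecial.
\end{proposition}

\begin{proposition}\label{half}
Let $X$ be a curve of genus $g_X$. If $2\dim A\geq g_X$, then every coset of $A$ is nonspecial.
\end{proposition}

Propositions \ref{key} and \ref{picone} are proved in Section \ref{integrality}. Proposition \ref{half} is known (see Section \ref{relation}), and we recall its proof in Section \ref{tangent}.

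\subsection{Cyclic covers}\label{cyclic}
Fix a surjection $\epsilon:\pi_1(C)\to\ZZ$ and an integer $n\geq 1$. Reducing $\epsilon$ modulo $n$ gives a cyclic \'etale cover $\pi:X\to C$ with group $\Gamma=\langle\sigma\rangle$. For each divisor $m$ of $n$, put $X_m=X/\langle\sigma^m\rangle$ and factor $\pi$ as
$$X\xrightarrow{\ f_m\ }X_m\xrightarrow{\ \pi_m\ }C.$$
The curve $X_m$ has genus $m(g-1)+1$. We use the following standard facts about a cyclic \'etale cover $f:X\to X'$.
\begin{enumerate}
\item[(i)] The kernel of $f^*$ on $\Pic(X')$ consists of the line bundles attached to the characters of the Galois group. It is cyclic of order $\deg f$, and $f_*\mo_X$ is the direct sum of its members.
\item[(ii)] A line bundle on $X$ whose class is Galois invariant is a pullback from $X'$.
\end{enumerate}

\subsection{Statement of the main technical result}
\begin{theorem}\label{main}
Let $\pi:X\to C$ be as in Section \ref{cyclic}, and let $e\in\ZZ$. Let $\mu=\sum_i\mu_i\sigma^i\in\ZZ[\Gamma]$, and put
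$$k=\sum_i\mu_i,\qquad n'=n/\gcd(n,k).$$
Assume one of the conditions (a), (b), (c) of Theorem \ref{reps}. Then $\mu L+\pi^*M$ is nonspecial for general $(L,M)\in\Pic^1(X)\times\Pic^e(C)$.
\end{theorem}

This is deduced from the three propositions in Section \ref{proofmain}.

\section{Applications of Proposition \ref{key} and Theorem \ref{main}}
\begin{lemma}\label{down}
Let $\pi:X\to C$ be a finite \'etale cover and $F$ a vector bundle on $C$. If $\pi^*F$ is a direct sum of nonspecial line bundles of the same degree, then $F$ is nonspecial.
\end{lemma}
\begin{proof}
The summands have the same Euler characteristic. So either $H^0$ vanishes for all of them, or $H^1$ does. By the trace map, $F$ is a direct summand of $\pi_*\pi^*F$, and it inherits this vanishing.
\end{proof}

\subsection{Proof of Theorem \ref{tensor}}
Let the ranks be $r_1,\dots,r_s$ and the degrees $d_1,\dots,d_s$. Form the cover of Section \ref{cyclic} with $n$ the least common multiple of the $r_j$. For $L_j\in\Pic^{d_j}(X_{r_j})$ put $E_j=(\pi_{r_j})_*L_j$. Since the cover is \'etale, $E_j$ has rank $r_j$ and degree $d_j$. The bundle $\pi^*(E_1\otimes\dots\otimes E_s)$ is the direct sum of the line bundles
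\begin{equation}\label{summands}
\sum_{j=1}^s f_{r_j}^*(\sigma^{i_j}L_j),\qquad 0\leq i_j<r_j.
\end{equation}
Fix $(i_1,\dots,i_s)$ and let the $L_j$ vary. Then \eqref{summands} runs over all of
$$Y=\sum_{j=1}^s f_{r_j}^*\Pic^{d_j}(X_{r_j}).$$
This is a $\Gamma$-stable coset of $A=\sum_j f_{r_j}^*\Pic^0(X_{r_j})$.

Given a prime $p$, choose $j$ so that $r_j$ and $n$ are divisible by the same power of $p$. The group $H=\Gal(X/X_{r_j})$ has order $n/r_j$, which is prime to $p$, and $A$ contains the pullback of $\Pic^0(X/H)$. So $Y$ is nonspecial by Proposition \ref{key}.

For general $L_1,\dots,L_s$, all of the finitely many line bundles \eqref{summands} are therefore nonspecial. By Lemma \ref{down} so is $E_1\otimes\dots\otimes E_s$, and the theorem follows by openness. \qed

\subsection{Principal bundles that split on a cyclic cover}
\begin{lemma}\label{split}
Let $G$, $V$, $d$ and $n$ be as in Section \ref{results}, and let $\pi:X\to C$ be the cover of degree $n$ of Section \ref{cyclic}. There is an integer $k$, and for each weight $\nu$ of $V$ there are elements $\mu_\nu\in\ZZ[\Gamma]$ and $\eta_\nu\in J$, with the following properties.
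\begin{enumerate}
\item The coefficients of each $\mu_\nu$ have sum $k$.
\item For every $L\in\Pic^1(X)$ there is a $G$-bundle $\me$ on $C$ of type $d$ such that $\pi^*\me(V)$ is a direct sum of copies of the line bundles $\mu_\nu L+\pi^*\eta_\nu$.
\end{enumerate}
In particular the slope of $\me(V)$ is $k/n$.
\end{lemma}
For $G=\GL_r$ one may simply take $r/n$ copies of the direct image of the $(dn/r)$-th power of $L$.

\begin{proof}
Let $T$ be a maximal torus, with cocharacter lattice $X_*$ and Weyl group $W$. The group $\pi_1(G)$ is the quotient of $X_*$ by the coroot lattice. The affine Weyl group acts simply transitively on alcoves. So the stabilizer of an alcove in $X_*\rtimes W$ maps isomorphically to $\pi_1(G)$ (see \cite{IM}). Let $t_\lambda w$ be the element of this stabilizer that maps to $d$, where $t_\lambda$ is translation by $\lambda\in X_*$.

For the adjoint group, no nonzero translation preserves an alcove, so the stabilizer injects into $W$. Hence $w$ has order $n$. The element $(t_\lambda w)^n$ is translation by
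$$\xi=\lambda+w\lambda+\dots+w^{n-1}\lambda.$$
It preserves the alcove, so every root vanishes on $\xi$. The weights of $V$ differ by sums of roots, and therefore $k=\nu(\xi)$ is the same for all weights $\nu$.

Lift $w$ to an element $\dot w$ of the normalizer of $T$. Let $\me_0$ be the flat $G$-bundle with monodromy $\gamma\mapsto\dot w^{\epsilon(\gamma)}$. It is topologically trivial, because $\dot w$ can be joined to $1$ in $G$.

Choose $t\in T$ with $t^n=\dot w^n$. On $\pi_1(X)$ the monodromy agrees with $\gamma\mapsto t^{\epsilon(\gamma)}$. Thus $\pi^*\me_0$ has a reduction to $T$, and
$$\pi^*\me_0(V)=\bigoplus_\nu V_\nu\otimes\pi^*\eta_\nu,$$
where $\eta_\nu$ is the flat line bundle on $C$ with monodromy $\gamma\mapsto\nu(t)^{\epsilon(\gamma)}$.

For $x\in X$, this reduction gives a reduction of $\me_0$ to $T$ on a small disc around $\pi(x)$. Replacing $x$ by $\sigma x$ changes it by $\dot w^{\pm 1}$. Using the reduction given by $x$, reglue $\me_0$ along the punctured disc by $\lambda(z)$, where $z$ is a local coordinate. We choose the direction of the gluing so that, for $G=\mathbb{G}_m$ and $\lambda=1$, it raises the degree by one.

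This modification adds $d$ to the topological type. On $X$ it modifies the $T$-bundle at the point $\sigma^i x$ by $w^i\lambda$, after replacing $\sigma$ by $\sigma^{-1}$ if necessary. All these gluing functions lie in the same local torus. So the modifications commute, and they are invertible.

We can therefore perform the modification for any divisor $D$ on $X$. The result is a $G$-bundle $\me_D$ of type $(\deg D)\,d$ such that
$$\pi^*\me_D(V)=\bigoplus_\nu V_\nu\otimes\pi^*\eta_\nu\otimes\mo_X(\mu_\nu D),
\qquad \mu_\nu=\sum_{i=0}^{n-1}\nu(w^i\lambda)\,\sigma^i.$$
The coefficients of $\mu_\nu$ have sum $\nu(\xi)=k$. Take $D$ with $\mo_X(D)\cong L$.
\end{proof}

\subsection{Proof of Theorem \ref{reps}}
Use the notation of Lemma \ref{split}. Since the slope of $\me(V)$ is $k/n$, the integer $n'$ is the same in Theorems \ref{reps} and \ref{main}.

Apply Theorem \ref{main} to each of the finitely many $\mu_\nu$. For general $(L,M)$, all the line bundles $\mu_\nu L+\pi^*(\eta_\nu+M)$ are nonspecial. They have the same degree. By Lemmas \ref{split} and \ref{down}, $\me(V)\otimes M$ is nonspecial for one pair $(\me,M)$, and hence for the general pair. \qed

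\subsection{Schur functors and linear systems on projective bundles}
\begin{corollary}\label{schur}
Let $C$ be any curve of genus $g\geq 1$.
\begin{enumerate}
\item If the derived group of $G$ is almost simple and not of type $A$, the conclusion of Theorem \ref{reps} holds for all $V$ and $d$.
\item Let $E$ be a general vector bundle of rank $r$ and degree $d$, and let $\lambda$ be a nonzero partition with at most $r$ parts. Suppose that $n=r/\gcd(r,d)$ is squarefree, or a prime power, or prime to $|\lambda|$. Then $S_\lambda E$ is nonspecial. In particular this holds for all $\lambda$ and $d$ if $r\leq 11$.
\end{enumerate}
If $J$ has Picard number one, (2) holds with no condition on $n$.
\end{corollary}
\begin{proof}
In (1) we have $n\leq 4$, so (a) holds. In (2), condition (a) holds if $n$ is a prime power, and (b) holds in the other two cases. So $S_\lambda E\otimes M$ is nonspecial for some $E$ and some $M\in J$. Choose $N\in J$ with $N^{\otimes|\lambda|}\cong M$. Then $S_\lambda(E\otimes N)$ is nonspecial. The last assertion follows from (c) in the same way.
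\end{proof}

Let $\rho:\mathbb{P}(E)\to C$ be the bundle of one dimensional quotients of $E$. Since $\rho_*\mo(k)=\Sym^kE$ for $k\geq 0$, Theorem \ref{reps} gives the dimensions of linear systems on $\mathbb{P}(E)$.

\begin{corollary}
Let $E$ be general of rank $r$ and degree $d$, let $M$ be general of degree $e$, and let $k\geq 0$. Assume one of (a), (b), (c) for $V=\Sym^k\CC^r$. Then
$$h^0(\mathbb{P}(E),\mo(k)\otimes\rho^*M)=\binom{r+k-1}{k}\max\Bigl(0,\ \frac{kd}{r}+e-g+1\Bigr).$$
\end{corollary}

\section{Relation to earlier work}\label{relation}
The proof of Theorem \ref{old} in \cite{Hi} and \cite{RT} regards a section of $E_1\otimes E_2$ as a homomorphism and studies its kernel and image. Choe and Hitching \cite{CH} adapted it to $E\otimes E$, and hence to $\Sym^2E$ and $\bigwedge^2E$, for use with symplectic and orthogonal bundles. A tensor with three or more indices has no such normal form. We know of no earlier proof of Theorem \ref{tensor} for $s\geq 3$ on an arbitrary curve. Our argument does not use Theorem \ref{old}.

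The ingredients that we borrow are the following.
\begin{itemize}
\item Vector bundles were studied through direct images of line bundles by Narasimhan and Ramanan \cite{NR} for cyclic \'etale covers, and by Beauville, Narasimhan and Ramanan \cite{BNR} for spectral covers.
\item The Weyl group element in Lemma \ref{split} is the one used to describe topologically nontrivial flat bundles on a torus (see \cite{BFM}).
\item Proposition \ref{half} is a form of the bound of Abramovich and Harris \cite{AH} and of Debarre and Fahlaoui \cite{DF} for abelian varieties contained in Brill--Noether loci.
\item The ampleness in Lemma \ref{class} is a variant of the negativity of Picard bundles (see \cite{FL}).
\end{itemize}

Proposition \ref{half} does not suffice for Theorem \ref{tensor}. For three bundles of ranks $2$, $3$ and $5$, the curve $X$ has genus $30(g-1)+1$, while $A$ has dimension only $8(g-1)+1$. It is for such cosets that we need Proposition \ref{key}.

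\section{The class attached to a special coset}
If $Y$ is a coset of $A$, we identify $\NS(Y)$ with $\NS(A)$ by translation. We write $\theta$ also for the restriction of the theta class.

\begin{lemma}\label{class}
Let $Y\subseteq\Pic(X)$ be a special coset of a nonzero abelian subvariety $A$. There is a class $\alpha\in\NS(A)$ such that
\begin{enumerate}
\item $\alpha$ is ample,
\item $\theta-\alpha$ is ample,
\item $\alpha$ is invariant under every automorphism of $X$ that preserves $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q:X\times Y\to Y$ be the projection. Let $\ml$ be the restriction to $X\times Y$ of a Poincar\'e bundle normalized at a point $x_0\in X$. For $x\in X$ put $\ml_x=\ml|_{\{x\}\times Y}$. Each $\ml_x$ is algebraically trivial.

The sheaves
$$\mk=q_*\ml,\qquad \mk'=q_*(\ml^{-1}\otimes\omega_X)$$
are torsion free. Their ranks are the values of $h^0$ and $h^1$ at a general point of $Y$, so both are positive. Define
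$$\alpha=-c_1(\mk),\qquad\alpha'=-c_1(\mk').$$

{\bf Verification of (1):} Let $h$ be the rank of $\mk$. An $h$-dimensional space of sections of a line bundle on $X$ is mapped isomorphically by evaluation at $h$ general points. So for general $(x_1,\dots,x_h)\in X^h$, the evaluation map $\mk\to\bigoplus_i\ml_{x_i}$ is generically an isomorphism. Its determinant is a nonzero section of
\begin{equation}\label{det}
(\det\mk)^{-1}\otimes\ml_{x_1}\otimes\dots\otimes\ml_{x_h}.
\end{equation}
This line bundle has class $\alpha$. Thus $\alpha$ is the class of an effective divisor, possibly zero.

Suppose that $\alpha$ is not ample. Then it restricts to zero on some nonzero abelian subvariety $B\subseteq A$ (see \cite[\S 6]{Mu}). Fix general $x_2,\dots,x_h$. Let $x_1$ and $x_1'$ be any two points of the dense open subset of $X$ for which the section of \eqref{det} is nonzero. Choose $y\in Y$ at which neither of the two sections vanishes.

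On $y+B$, the two line bundles \eqref{det} are algebraically trivial and have nonzero sections. So they are trivial, and hence $\ml_{x_1}\otimes\ml_{x_1'}^{-1}$ is trivial on $y+B$. By the autoduality of the Jacobian, this says that $x_1-x_1'$ lies in the kernel of the restriction map
$$\Pic^0(X)\cong\Pic^0(\Pic^0(X))\longrightarrow\Pic^0(B).$$
This map is surjective, and the differences $x_1-x_1'$ generate $\Pic^0(X)$. Hence $B=0$, a contradiction.

The same argument applied to $\ml^{-1}\otimes\omega_X$ shows that $\alpha'$ is ample.

{\bf Verification of (2):} Let $Z$ be a reduced divisor of large degree on $X$. There is an exact sequence
$$0\to\mk\to q_*\ml(Z)\to\bigoplus_{x\in Z}\ml_x\to\mc\to 0,\qquad \mc=R^1q_*\ml.$$
The Picard bundle $q_*\ml(Z)$ has first Chern class $-\theta$ (see \cite[Chapter VII, \S4]{ACGH}). Therefore $c_1(\mc)=\theta-\alpha$.

By Serre duality, the dual of $\mc$ is $\mk'$. So $c_1(\mc)=\alpha'+\delta$, where $\delta$ is the first Chern class of the torsion subsheaf of $\mc$. The class $\delta$ is effective or zero. On an abelian variety it is therefore nef. Hence $\theta-\alpha=\alpha'+\delta$ is ample.

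{\bf Verification of (3):} Let $\gamma$ be an automorphism of $X$ that preserves $Y$. Then $(\gamma\times\gamma)^*\ml\cong\ml\otimes q^*N$ for a line bundle $N$ on $Y$. Restriction to $\{x_0\}\times Y$ shows that $N$ is algebraically trivial. Since $\gamma^*\mk\cong\mk\otimes N$, we get $\gamma^*\alpha=\alpha$.
\end{proof}

\section{Integrality}\label{integrality}
\subsection{Proof of Proposition \ref{key}}
The subvariety $A$ is $\Gamma$-stable, because it is the set of differences of members of $Y$. It contains the pullback of $\Pic^0(X/\Gamma)$, so it is nonzero. Suppose that $Y$ is special, and take $\alpha$ as in Lemma \ref{class}.

Put $U=H_1(A,\QQ)\subseteq H^1(X,\QQ)$. The class $\alpha$ is an alternating form $\langle\ ,\ \rangle_\alpha$ on $U$, with integer values on $H_1(A,\ZZ)$. The form $\langle\ ,\ \rangle$ is nondegenerate on $U$, because $\theta$ is ample. So we can define a linear map $\beta:U\to U$ by
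$$\langle\beta u,v\rangle=\langle u,v\rangle_\alpha\qquad(u,v\in U).$$

On $U\otimes\mathbb{R}$, which is the tangent space of $A$, the map $\beta$ expresses the Hermitian form of $\alpha$ in terms of that of $\theta$. The Hermitian forms of $\alpha$ and of $\theta-\alpha$ are positive definite. So all eigenvalues of $\beta$ lie in the real interval $(0,1)$.

Both alternating forms are $\Gamma$-invariant. So $\beta$ commutes with $\Gamma$, and it preserves the fixed subspace $U^H$ of every subgroup $H$. The space $U^\Gamma$ is the pullback of $H^1(X/\Gamma,\QQ)$, which is nonzero. Therefore the rational number
$$\Delta=\det(\beta|_{U^\Gamma})$$
satisfies $0<\Delta<1$.

Now fix a prime $p$, and let $\ZZ_{(p)}$ be the localization of $\ZZ$ at $p$. Take $H$ as in the hypothesis, and let $f:X\to X/H$ be the quotient map. Since $f^*$ maps $\Pic^0(X/H)$ into $A$, we have
\begin{equation}\label{inside}
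f^*H^1(X/H,\ZZ)\subseteq H_1(A,\ZZ).
\end{equation}
The left side spans $H^1(X,\QQ)^H$, and so it spans $U^H$. Thus
$$\Lambda=f^*H^1(X/H,\ZZ)\otimes\ZZ_{(p)}$$
is a $\ZZ_{(p)}$-lattice in $U^H$.

On $\Lambda$, the form $\langle\ ,\ \rangle$ is $|H|$ times a unimodular form. Since $|H|$ is a unit in $\ZZ_{(p)}$, the lattice $\Lambda$ is its own dual in $U^H$.

Let $u\in\Lambda$. Then $\beta u\in U^H$, and by \eqref{inside},
$$\langle\beta u,v\rangle=\langle u,v\rangle_\alpha\in\ZZ_{(p)}\qquad\text{for all }v\in\Lambda.$$
Hence $\beta u\in\Lambda$. It follows that $\beta$ preserves the lattice $\Lambda\cap U^\Gamma$ of $U^\Gamma$, and so $\Delta\in\ZZ_{(p)}$.

This holds for every $p$. So $\Delta$ is an integer, which contradicts $0<\Delta<1$. \qed

\subsection{Proof of Proposition \ref{picone}}
Let $n=\deg\pi$ and $A=\pi^*J$. Suppose that some coset of $A$ is special, and take $\alpha$ as in Lemma \ref{class}.

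Let $\theta_C$ be the theta class of $J$, with alternating form $\langle\ ,\ \rangle_C$. This form is unimodular and $\NS(J)$ has rank one, so $\theta_C$ generates $\NS(J)$. Under the isogeny $\pi^*:J\to A$, the class $\theta$ pulls back to $n\theta_C$. The class $\alpha$ pulls back to $c\,\theta_C$ for an integer $c$. By Lemma \ref{class}, $0<c<n$.

The kernel of this isogeny is cyclic of order $n$. Inside $H_1(J,\QQ)$ we therefore have
$$H_1(A,\ZZ)=H_1(J,\ZZ)+\ZZ\,\frac{a}{n},$$
where $a\in H_1(J,\ZZ)$ has order $n$ modulo $nH_1(J,\ZZ)$. By unimodularity there is $u\in H_1(J,\ZZ)$ with $\langle a,u\rangle_C\equiv 1\pmod n$. The form of $\alpha$ is integral on $H_1(A,\ZZ)$, so $c\,\langle a,u\rangle_C/n$ is an integer. Thus $n$ divides $c$, a contradiction. \qed

\section{Tangent spaces}\label{tangent}
We prove Proposition \ref{half}. Let $T_A\subseteq H^1(X,\mo_X)$ be the tangent space of $A$. Let $N\subseteq H^0(X,\omega_X)$ be its annihilator under Serre duality, so that $\dim N=g_X-\dim A$.

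Suppose that $Y$ is a special coset of $A$, and let $L\in Y$ be general. Choose nonzero sections $s\in H^0(L)$ and $t\in H^0(\omega_X\otimes L^{-1})$.

Since $h^0$ is constant on $Y$ near $L$, the section $s$ extends to every first order deformation of $L$ within $Y$. This says that $\xi\cup s=0$ in $H^1(L)$ for all $\xi\in T_A$. Pairing with $t$ gives $st\in N$.

Thus a general $L\in Y$ is of the form $\mo_X(D)$, where $D$ is an effective subdivisor of a member of the linear system $|N|$. Each member of $|N|$ has finitely many effective subdivisors. Therefore
$$\dim A=\dim Y\leq\dim|N|=g_X-\dim A-1,$$
which contradicts $2\dim A\geq g_X$. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}
Under condition (c), the theorem follows from Proposition \ref{picone} applied to the coset $\mu L+\pi^*\Pic^e(C)$, for any $L$. For (a) and (b) we first pass to an intermediate cover.

\subsection{Descent to an intermediate cover}
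\begin{lemma}\label{invariant}
There is $L_0\in\Pic^1(X)$ with the following property. Let $\mu$, $k$ and $n'$ be as in Theorem \ref{main}, and let $m$ satisfy $n'\mid m\mid n$. Then $\mu L_0=f_m^*L_1$ for some $L_1\in\Pic(X_m)$ with $\sigma L_1-L_1\in\pi_m^*J$.
\end{lemma}
\begin{proof}
The tangent space of $\pi^*J$ is the $\sigma$-invariant part of $H^1(X,\mo_X)$. So $\sigma-1$ acts as an isogeny on $\Pic^0(X)/\pi^*J$, and in particular it is surjective there. Starting from any line bundle of degree one, we can therefore add an element of $\Pic^0(X)$ to obtain $L_0$ with
$$\sigma L_0=L_0+\pi^*b\qquad\text{for some }b\in J.$$
Then $\sigma^iL_0=L_0+i\,\pi^*b$ for all $i$. In particular $n\,\pi^*b=0$. Applying $\mu$ gives
\begin{equation}\label{shift}
\sigma^i(\mu L_0)=\mu L_0+ik\,\pi^*b.
\end{equation}

Since $n'$ divides $m$, the integer $mk$ is divisible by $n$. So $\mu L_0$ is invariant under $\sigma^m$. By Section \ref{cyclic}(ii), $\mu L_0=f_m^*L_1$ for some $L_1$. By \eqref{shift} with $i=1$,
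$$\sigma L_1-L_1-k\,\pi_m^*b\in\ker f_m^*.$$
Every character of $\langle\sigma^m\rangle$ extends to $\Gamma$. By Section \ref{cyclic}(i), this gives
\begin{equation}\label{kernel}
\ker f_m^*\subseteq\pi_m^*J,
\end{equation}
and the lemma follows.
\end{proof}

For $m$ and $L_1$ as in the lemma, define
$$A_m=\mu\Pic^0(X_m)+\pi_m^*J,\qquad Y_m=L_1+\mu\Pic^0(X_m)+\pi_m^*\Pic^e(C).$$
Then $Y_m$ is a coset of $A_m$. By the lemma, it is stable under $\Gal(X_m/C)$.

\begin{lemma}\label{reduce}
If $Y_m$ is nonspecial for some $m$ with $n'\mid m\mid n$, then the conclusion of Theorem \ref{main} holds.
\end{lemma}
\begin{proof}
Let $P\in Y_m$ be general. The bundle $(f_m)_*f_m^*P$ is the direct sum of the line bundles $P+\eta$ for $\eta\in\ker f_m^*$. By \eqref{kernel} these are general members of $Y_m$. So they are nonspecial of the same degree, and $f_m^*P$ is nonspecial.

Write $P=L_1+\mu N+\pi_m^*M$, with $N\in\Pic^0(X_m)$ and $M\in\Pic^e(C)$. Then
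$$f_m^*P=\mu(L_0+f_m^*N)+\pi^*M.$$
This exhibits one pair $(L,M)$ with the required property, which suffices.
\end{proof}

The coset $Y_1$, when it is defined, is a whole component of $\Pic(C)$ and is nonspecial. This settles the case $n'=1$. From now on assume that $n'>1$.

\subsection{Proof under condition (b)}
Take $m=n'$. We check the hypothesis of Proposition \ref{key} for the coset $Y_m$ and the group $\Gal(X_m/C)$. Let $p$ be a prime.

If $p$ does not divide $m$, take $H=\Gal(X_m/C)$. This is allowed because $A_m$ contains $\pi_m^*J$.

If $p$ divides $m$, let $q$ be the largest power of $p$ dividing $m$, and take $H=\Gal(X_m/X_q)$. By (b), $p$ does not divide $n/n'=\gcd(n,k)$. Since $p$ divides $n$, it does not divide $k$.

The eigenvalues of $\mu$ on $H^1(X_q,\mo)$ are of the form $\sum_i\mu_i\zeta^i$ with $\zeta^q=1$. Each is congruent to $k$ modulo the prime above $p$ in the ring of $q$-th cyclotomic integers. So none of them is zero, and $\mu$ is surjective on $\Pic^0(X_q)$. Therefore $A_m$ contains the pullback of $\Pic^0(X_q)$.

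By Proposition \ref{key}, $Y_m$ is nonspecial, and Lemma \ref{reduce} applies.

\subsection{Proof under condition (a)}
Let $n'$ be a power of the prime $p$, and let $q$ be the largest power of $p$ dividing $n$. Put $\mu(x)=\sum_{i=0}^{n-1}\mu_ix^i$, so that $\mu(1)=k$. This is nonzero, because $n'>1$. Let $m$ be the largest divisor of $q$ such that the cyclotomic polynomial $\Phi_m$ does not divide $\mu(x)$.

Then $\mu(x)$ is divisible in $\ZZ[x]$ by the product of the $\Phi_j$ with $j\mid q$ and $j>m$. Each of these has value $p$ at $x=1$. So $q/m$ divides $k$, and $n'=q/\gcd(q,k)$ divides $m$. In particular $m>1$, and $Y_m$ is defined.

Decompose $H^1(X_m,\mo)$ under $\sigma$. The invariant part has dimension $g$. For each other $m$-th root of unity, the eigenspace is $H^1(C,\eta)$ for a nontrivial $\eta\in J$, so it has dimension $g-1$.

By the choice of $m$, the element $\mu$ is invertible on the eigenspaces of the primitive $m$-th roots of unity. There are $m-m/p\geq m/2$ of these. The tangent space of $A_m$ contains them, and it also contains the invariant part. Hence
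$$2\dim A_m\geq 2g+m(g-1)>m(g-1)+1.$$
The right side is the genus of $X_m$. By Proposition \ref{half}, $Y_m$ is nonspecial. Lemma \ref{reduce} now completes the proof of Theorem \ref{main}. \qed

\section{Remarks on the remaining cases}\label{remarks}
Theorem \ref{reps} says nothing when all three of the following hold: $J$ has Picard number greater than one, $n'$ has at least two prime factors, and some prime divides both $n'$ and $n/n'$. The smallest such pair is $n=12$, $n'=6$. We know of no counterexample in these cases. The difficulty is that a prime $p$ dividing $n'$ may also divide $k$. Then $\mu$ may vanish at roots of unity of $p$-power order, and Proposition \ref{key} need not apply.

If the line bundle $M$ is replaced by a bundle of higher rank, no hypothesis is needed.

\begin{proposition}
Let $C$, $G$, $V$ and $d$ be arbitrary. Let $\me$ be a general $G$-bundle of type $d$, and $F$ a general vector bundle of rank $n'$ and any given degree. Then $\me(V)\otimes F$ is nonspecial.
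\end{proposition}
\begin{proof}
Put $m=n'$. Take $\me$ from Lemma \ref{split}, with $L$ the line bundle $L_0$ of Lemma \ref{invariant}. Take $F=(\pi_m)_*N$, where $N$ is a general line bundle on $X_m$ of the given degree.

By Lemma \ref{invariant}, $\pi^*(\me(V)\otimes F)$ is a direct sum of line bundles of one degree, each of the form $f_m^*(P+\sigma^iN)$ with $P\in\Pic(X_m)$ independent of $N$. The direct image of such a line bundle under $f_m$ is a sum of general line bundles on $X_m$, of one degree. So it is nonspecial, and Lemma \ref{down} applies.
\end{proof}

\end{document}
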